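\documentclass[11pt]{amsart}
\usepackage{palatino,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\mm{\overline{\mathcal{M}}}
\def\MM{\overline{\mathbf{M}}}
\def\kk{\overline{\mathcal{K}}}
\def\JJ{\mathfrak{Pic}}
\def\age{\operatorname{age}}

\begin{document}
\title[The Kodaira dimension of universal Jacobians]{The Kodaira dimension of universal Jacobians via logarithmic forms and graph curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The universal Jacobian stops being uniruled much earlier than the moduli space of curves over which it is fibred. Let $\JJ_g^g$ be the moduli space of line bundles of degree $g$ on smooth complex curves of genus $g$. By the Abel--Jacobi map it is birational to $\cM_{g,g}/\mathfrak S_g$. The purpose of this paper is to give a short proof of its birational classification, which is due to Farkas and Verra \cite{FV1} and consists of three statements.

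\begin{theorem}\label{transition}
One has $\kappa(\JJ_{10}^{10})=0$ and $\kappa(\JJ_{11}^{11})=19$.
\end{theorem}

\begin{theorem}\label{small}
For $2\leq g\leq 9$, the variety $\JJ_g^g$ is unirational.
\end{theorem}

\begin{theorem}\label{large}
For $g\geq 12$, one has $\kappa(\JJ_g^g)=3g-3$.
\end{theorem}

The proof has two main steps. The first transfers the problem to the stack $\MM_g$ of stable curves, with its Hodge class $\lambda$ and boundary class $\delta=\delta_0+\cdots+\delta_{[g/2]}$.

\begin{theorem}\label{forms}
Let $g\geq 3$ and let $X$ be a smooth projective model of $\JJ_g^g$. For all $m\geq 1$,
$$H^0(X,mK_X)\cong H^0\bigl(\MM_g,\ m(14\lambda-2\delta)\bigr).$$
In particular $\kappa(\JJ_g^g)$ is the Iitaka dimension of the class $L:=7\lambda-\delta$.
\end{theorem}

Earlier proofs choose a modular compactification and study its singularities, starting from the classification of automorphisms of small age in \cite{HM}. Here we compute directly the order of a form along a divisor of $X$. After stable reduction, this order is bounded below in terms of the age of an automorphism of a stable curve $C$ acting on $H^0(\omega_C)\oplus H^0(\omega_C^2)$. This sum is much easier to handle than the deformation space of $C$. It splits into contributions of the individual components, and products of eigenvectors in the first summand are eigenvectors in the second. The required estimate takes less than a page (Proposition \ref{age}).

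The second step concerns effective divisors of slope at most $7$. The classical divisors of Eisenbud, Harris and Mumford provide them for $g=11$ and $g\geq 13$. For $g=10$ and $g=12$, the proof in \cite{FV1} uses two counterexamples to the Slope Conjecture, whose classes are computed in \cite{FP} and \cite{FV2}. We replace both by linear algebra on two graph curves.

\begin{theorem}\label{wahl}
On $\MM_{10}$, the class $4L$ is represented by an effective divisor containing $\Delta_1,\ldots,\Delta_5$. On $\MM_{12}$, the class $\frac{167}{24}\lambda-\delta$ is effective.
\end{theorem}

After this, the transition cases follow from Lefschetz pencils on $K3$ surfaces and Iitaka's easy addition inequality. No divisor class on a space of pointed curves is needed. Apart from standard facts on $\MM_g$, for which we refer to \cite{ACG} and \cite{HMo}, we quote the following results.

\begin{itemize}
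\item[(A)] On $\MM_g$ there is an effective class $s_g\lambda-\delta_0-\sum_{i\geq 1}c_i\delta_i$ with all $c_i>1$, where $s_g=6+\frac{12}{g+1}$ for odd $g\geq 11$ and $s_g=6+\frac{14g+4}{g(g+2)}$ for even $g\geq 14$. These are the gonality divisor of \cite{HM} and the Petri divisor of \cite[Theorem 2]{EH}.
\item[(B)] The general canonical curve of genus $7$, $8$ or $9$ is a transverse linear section of $OG(5,10)$, $G(2,6)$ or $LG(3,6)$ respectively \cite{M1}, \cite{M3}.
\item[(C)] Let $\cF_g$ be the $19$-dimensional moduli space of primitively polarized $K3$ surfaces $(S,H)$ of genus $g$, and let $\mathcal P_g$ be the space of triples $(S,H,C)$ with $C\in|H|$. The map $\mathcal P_{11}\dashrightarrow\cM_{11}$ is birational \cite{M2}. The closure of the image of $\mathcal P_{10}$ is an irreducible divisor $\kk\subset\mm_{10}$ \cite{M1}, \cite{CU}.
\item[(D)] If a vector in a representation of $SL(V)$ is unstable, then it is driven to $0$ by a one-parameter subgroup whose weight filtration on $V$ is preserved by the stabilizer of the vector. Any other splitting of this weighted filtration does the same \cite[\S 3]{K}.
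\end{itemize}

We close by recording the sources of the ideas used. The role of slope $7$, the use of smooth and nodal curves on $K3$ surfaces, and the unirationality argument come from \cite{FV1}. The class $14\lambda-2\delta$ appears in the work of Bini, Fontanari and Viviani \cite{BFV} as the canonical class of Caporaso's compactification, and their approach was extended to all degrees in \cite{CKV}. An analogue of Theorem \ref{forms} for universal abelian varieties is studied in \cite{Ma}. Ages go back to Reid and Tai, see \cite{HM}. They were recently combined with stable reduction by Farkas \cite{F} to study curves in $\mm_g$.

The method of computing the Wahl map on graph curves is due to Ciliberto, Harris and Miranda \cite{CHM}, who proved its generic surjectivity for $g=10$ and $g\geq 12$. Its determinant in genus $10$ is considered in \cite{CU}. Passing from semistability to effective divisors is the method of Cornalba and Harris \cite{CH}, and checking semistability on a symmetric curve by means of (D) follows \cite{MS} and \cite{AFS}. We have not found the semistability of the Wahl map (Proposition \ref{semistable}) in the literature. Finally, the lower bound in genus $11$ follows the idea of \cite[Proposition 6.2]{FP}, and the relation between genus $10$ and pointed $K3$ surfaces of genus $11$ is also used in \cite{BM}.

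\section{Pluricanonical forms on the universal Jacobian}

We first fix notation. Divisor classes are taken on the stack $\MM_g$, whose canonical class is $13\lambda-2\delta$. A rational class is \emph{effective} if a positive multiple has a nonzero section. We write $\mathbb E$ for the Hodge bundle and recall that $\lambda=c_1(\mathbb E)$ is big. An \emph{elliptic tail} is an irreducible component of arithmetic genus one which meets the rest of the curve in a single point.

If a linear map of finite order has eigenvalues $e^{2\pi i a_j}$ with $0\leq a_j<1$, we call the $a_j$ its \emph{exponents} and their sum its \emph{age}. A map which cyclically permutes $\ell$ subspaces of dimension $d$ has age at least $d(\ell-1)/2$ on their direct sum. For an automorphism $\sigma$ of a stable curve $C$, we denote by $\age(\sigma)$ the age of $\sigma^*$ on $H^0(\omega_C)\oplus H^0(\omega_C^2)$.

\begin{proposition}\label{age}
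If $\age(\sigma)<1$, then $\sigma$ preserves each component of $C$ and is the identity on each component which is not an elliptic tail.
\end{proposition}

\begin{proof}
Let $\widetilde C$ be the normalization of $C$ and $P\subset\widetilde C$ the set of points over the nodes. For a component $Z$ of $\widetilde C$, set $P_Z:=P\cap Z$ and
$$T_Z:=H^0(K_Z+P_Z)\oplus H^0(2K_Z+P_Z).$$
If $C$ is singular, let $\Pi$ be the permutation representation on its nodes. Taking residues gives equivariant exact sequences
$$0\to H^0(\omega_C)\to H^0(K_{\widetilde C}+P)\to\Pi\to\CC\to 0,$$
$$0\to H^0(2K_{\widetilde C}+P)\to H^0(\omega_C^2)\to\Pi\to 0.$$
The two copies of $\Pi$ cancel, so $\age(\sigma)$ is the age on $\bigoplus_Z T_Z$. This also holds when $C$ is smooth.

By stability $\dim T_Z\geq 2$, hence $\sigma$ preserves each $Z$. Up to trivial summands, the permutation representation on $P$ is a quotient of $H^0(K_{\widetilde C}+P)$. Thus $\sigma$ acts on $P$ either trivially or as a single transposition $(p\,p')$. In the latter case $p$ and $p'$ lie on the same component. They also lie over the same node, since otherwise the two opposite branches would be interchanged too.

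Suppose that $\sigma$ acts nontrivially on $Z$ and that the image of $Z$ is not an elliptic tail. In each of the following cases we reach a contradiction.

\smallskip
\noindent (i) \emph{$Z$ contains the transposed points $p,p'$.} There is an eigenform $\beta\in H^0(K_Z+p+p')$ with nonzero residues, and its exponent is $\frac12$. As $Z$ does not come from an elliptic tail, there is also a nonzero eigenform $\alpha\in H^0(K_Z+P_Z-p-p')$. One of $\alpha$ and $\alpha\beta\in H^0(2K_Z+P_Z)$ has exponent at least $\frac12$. Together with $\beta$, this gives age at least $1$.

\smallskip
Otherwise $P_Z$ is fixed pointwise. Then $Z$ has genus $h\geq 1$, because a nontrivial automorphism of $\PP^1$ has at most two fixed points. If $a_1,\ldots,a_h$ are the exponents on $H^0(K_Z)$, the Lefschetz formula gives
\begin{equation}\label{lef}
\#P_Z\leq 2-2\sum_{j=1}^h\cos(2\pi a_j).
\end{equation}

\noindent (ii) \emph{$h=1$.} Here $\#P_Z\geq 2$, so $a_1\geq\frac14$ by (\ref{lef}). Let $\alpha$ span $H^0(K_Z)$ and let $\beta\in H^0(K_Z+P_Z)$ be an invariant form with a pole. The vectors $\alpha$ and $\alpha\beta$ of $T_Z$ contribute $2a_1$ to the age, so $a_1<\frac12$. Then $\alpha^2$ contributes another $2a_1$, and the total is at least $1$.

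\smallskip
\noindent (iii) \emph{$h\geq 2$.} Take two independent holomorphic eigenforms $\alpha,\beta$, with exponents $a,b$. The vectors $\alpha,\beta,\alpha\beta,\alpha^2,\beta^2$ are independent in $T_Z$. The first two give $a+b<1$. Hence the third has exponent $a+b$, and $2(a+b)<1$. Hence the last two have exponents $2a$ and $2b$, and $4(a+b)<1$. It follows that all cosines in (\ref{lef}) are positive and that any two of them have sum greater than $1$. The right side of (\ref{lef}) is then negative.
\end{proof}

Let $\pi:\cC\to B$ be the Kuranishi family of a stable curve $C$, with its action of $\mathrm{Aut}(C)$. Choose coordinates $q_1,\ldots,q_{3g-3}$ on $B$ such that $q_1,\ldots,q_r$ are smoothing parameters for the nodes. The total space $\cC$ is smooth, and the equation $q_1\cdots q_r=0$ defines normal crossing divisors on both $B$ and $\cC$. For the sheaves of forms with logarithmic poles along them, there is an exact sequence
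\begin{equation}\label{log}
0\to\pi^*\Omega^1_B(\log)\to\Omega^1_{\cC}(\log)\to\omega_\pi\to 0.
\end{equation}
The fibre of $\Omega^1_B(\log)$ at $0$ is equivariantly isomorphic to $H^0(\omega_C^2)$.

\medskip
\noindent\emph{Proof of Theorem \ref{forms}.}
Over the smooth curves, the relative Picard variety has compact fibres and its relative canonical bundle is the pull-back of $\det\mathbb E$. So over the locus of smooth curves without automorphisms, $m$-canonical forms on $\JJ_g^g$ are the same as sections of $m(K_{\MM_g}+\lambda)=m(14\lambda-2\delta)$. Explicitly, let $\omega_1,\ldots,\omega_g$ be a frame of $\mathbb E$ on $B$ and write a line bundle as $\OO(p_1+\cdots+p_g)$. The section with local coefficient $\phi$ corresponds to the form
\begin{equation}\label{eta}
\eta=\phi\,\Theta^{\otimes m},\qquad \Theta:=dq_1\wedge\cdots\wedge dq_{3g-3}\wedge\det\bigl(\omega_j(p_i)\bigr).
\end{equation}
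We must show that $\eta$ is regular on $X$ if and only if $\phi$ is regular on every $B$.

Suppose that $\eta$ is regular on $X$. Then its pull-back to the $g$-fold fibre power of the smooth locus of $\pi$ is regular. The $\omega_j$ are independent on $C$, so $\Theta$ is nonzero at some point of this fibre power over $0\in B$. Hence $\phi$ is regular at $0$.

Conversely, take a nonzero section on $\MM_g$. It has extra vanishing along $\Delta_1$. Indeed, $\Delta_1$ is swept out by pencils of plane cubics attached to a fixed curve. On such a pencil, $\lambda$, $\delta_0$ and $\delta_1$ have degrees $1$, $12$ and $-1$, and the other $\delta_i$ have degree $0$. If the section has order $\mu$ along $\Delta_1$, then $m(14-22)+\mu\geq 0$. Thus $\phi$ is divisible by $q_j^{8m}$ whenever the $j$-th node attaches an elliptic tail.

Now let $D\subset X$ be a prime divisor. Near a general point of $D$, choose coordinates $t,u_1,\ldots,u_{4g-4}$ on a polydisc $U$ with $D=\{t=0\}$. Over $U\setminus D$ we have a family of smooth curves with a divisor of degree $g$. By stable reduction, after a base change $U'\to U$ given by $t=s^N$, the family extends to a family of stable curves and the divisor becomes a sum of sections $p_1,\ldots,p_g$. The sections may meet each other and the nodes.

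Let $C$ be the fibre over the origin. By uniqueness of stable limits, the deck transformation $\tau:s\mapsto e^{2\pi i/N}s$ lifts to the family and induces an automorphism $\sigma$ of $C$. We obtain a classifying map $f:U'\to B$ with $f\tau=\sigma f$, and maps $p_i:U'\to\cC$ over $f$ such that the $p_i\tau$ are a permutation of the $\sigma p_i$. For a function $F$ on $U'$, put $v(F):=\mathrm{ord}_s(F)/N$.

The key point is that the frame $ds/s,du_1,\ldots,du_{4g-4}$ of logarithmic $1$-forms on $U'$ is $\tau$-invariant. Therefore \emph{a logarithmic $1$-form which is an eigenvector of $\tau^*$ with exponent $a$ has all its coefficients divisible by $s^{aN}$.}

Choose frames $\alpha_1,\ldots,\alpha_{3g-3}$ of $\Omega^1_B(\log)$ and $\omega_1,\ldots,\omega_g$ of $\mathbb E$ consisting of eigenvectors of $\sigma^*$. Their exponents add up to $\age(\sigma)$. Near the $\sigma$-invariant finite set $\{p_1(0),\ldots,p_g(0)\}\subset\cC$, use (\ref{log}) and averaging to lift $\omega_j$ to a section $\widetilde\omega_j$ of $\Omega^1_\cC(\log)$ with the same eigenvalue. Then
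$$f^*\alpha_k\qquad\text{and}\qquad\beta_j:=p_1^*\widetilde\omega_j+\cdots+p_g^*\widetilde\omega_j$$
are logarithmic eigenforms on $U'$, with the exponents of $\alpha_k$ and $\omega_j$. Up to a unit, the pull-back of $\Theta$ to $U'$ is
$$f^*(q_1\cdots q_r)\cdot f^*\alpha_1\wedge\cdots\wedge f^*\alpha_{3g-3}\wedge\beta_1\wedge\cdots\wedge\beta_g.$$
Write $\eta=F\cdot(dt/t\wedge du_1\wedge\cdots\wedge du_{4g-4})^{\otimes m}$. Since $dt/t=N\,ds/s$, we obtain
\begin{equation}\label{order}
\frac{v(F)}{m}\ \geq\ \age(\sigma)+\sum_{j=1}^r v(f^*q_j)+8\sum_{\text{tails}}v(f^*q_j),
\end{equation}
where the last sum runs over the nodes attaching elliptic tails. All the numbers $v(f^*q_j)$ here are positive. The form $\eta$ is regular along $D$ precisely when $v(F)\geq m$. So we may assume that $\age(\sigma)<1$, and Proposition \ref{age} leaves three cases.

If $C$ has an elliptic tail, then $\sigma$ has order $e\leq 6$ on it. As $g\geq 3$, the adjacent component is not an elliptic tail, so $\sigma$ is the identity there. We may therefore choose the smoothing parameter $q_j$ of the attaching node so that $q_j^e$ is invariant. Then $v(f^*q_j)\geq\frac16$, and the right side of (\ref{order}) is at least $\frac96$.

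If $C$ is singular without elliptic tails, then $\sigma=1$. So $f^*q_1$ descends to $U$ and $v(f^*q_1)\geq 1$.

If $C$ is smooth, then again $\sigma=1$. Both $f$ and the divisor $\sum p_i$ descend to $U$, and define a holomorphic map $U\to\mathrm{Pic}^g(\cC/B)$. Thus $\eta$ is the pull-back of a holomorphic form.

In all cases $\eta$ is regular along $D$. \hfill$\Box$

\section{Two effective divisors from the Wahl map}

For a stable curve $C$, put $V:=H^0(\omega_C)$. If $\theta$ is a local generator of $\omega_C$, the Wahl map is
$$W_C:\wedge^2V\to H^0(\Omega^1_C\otimes\omega_C^2),\qquad f\theta\wedge h\theta\mapsto(f\,dh-h\,df)\otimes\theta^2.$$
Since $H^1(\Omega^1_C\otimes\omega_C^2)=0$, these maps form a morphism of vector bundles $W:\wedge^2\mathbb E\to\mathbb F$ on $\MM_g$, where $\mathbb F:=\pi_*(\Omega^1_\pi\otimes\omega_\pi^2)$ has rank $5g-5$. On the universal curve, $\Omega^1_\pi$ is the product of $\omega_\pi$ with the ideal of the nodes. Mumford's formula $c_1(\pi_*\omega_\pi^3)=37\lambda-3\delta$ therefore gives
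\begin{equation}\label{c1}
c_1(\mathbb F)=37\lambda-4\delta.
\end{equation}

Let $(n,k)$ be $(9,2)$ or $(11,3)$, and let $C$ be the graph curve of the corresponding generalized Petersen graph. It is a union of lines $\ell_i,\ell_i'$ indexed by $i\in\mathbb Z/n$, with nodes $\ell_i\cap\ell_{i+1}$, $\ell_i\cap\ell_i'$ and $\ell_i'\cap\ell_{i+k}'$. It is stable of genus $n+1$.

A form in $V$ is determined by its residues. Let $x_i\in V^\vee$ be the residue on $\ell_i$ at $\ell_i\cap\ell_{i+1}$, and let $y_i\in V^\vee$ be the residue on $\ell_i'$ at $\ell_i'\cap\ell_{i+k}'$. By the residue theorem, the residue on $\ell_i$ at $\ell_i\cap\ell_i'$ equals $x_{i-1}-x_i=y_i-y_{i-k}$. Hence
$$z:=x_i+y_i+y_{i-1}+\cdots+y_{i-k+1}$$
does not depend on $i$, and $y_0,\ldots,y_{n-1},z$ is a basis of $V^\vee$. We regard $\nu\in\wedge^2V$ as an alternating form on $V^\vee$, and write $[i,j]:=\nu(y_i,y_j)$ and $[i]:=\nu(y_i,z)$.

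\begin{lemma}\label{kernel}
One has $W_C(\nu)=0$ if and only if, for all $i$,
\begin{gather}
[i,i+k]=[i,i+2k]=0,\label{e1}\\
[i]=\sum_{j=1}^{k-1}[i,i+j]=\sum_{j=1}^{k-1}[i,i-j],\label{e2}\\
[i,i+k+1]=[i,i+1]+[i+1,i+k]+[i+k,i+k+1].\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
The section $W_C(\nu)$ is zero if and only if its germ at every node is zero. The restriction of $\omega_C$ to the two lines through a node has degree one on each. Its space of sections has a basis $\theta,\,s\theta,\,t\theta$, where $st=0$ is a local equation of $C$. The Wahl map sends the three wedge products of these sections to $ds$, $dt$ and $s\,dt-t\,ds$, times $\theta^2$. These germs are linearly independent. So the germ of $W_C(\nu)$ vanishes exactly when $\nu$ restricts to zero on the two lines. Equivalently, the residues at the five nodes on these lines span a $\nu$-isotropic subspace of $V^\vee$. For the three kinds of nodes, these subspaces are
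$$\langle y_i,y_{i+k},y_{i+2k}\rangle,\quad\langle y_i,\ y_{i+k},\ z-y_{i+1}-\cdots-y_{i+k-1}\rangle,\quad\langle x_{i-1},x_i,x_{i+1}\rangle.$$
The first two give (\ref{e1}) and (\ref{e2}). The second contains $x_{i+k-1}$ and $x_{i+k}$, so the third adds only the conditions $\nu(x_{i-1}-x_i,\,x_i-x_{i+1})=0$. After a shift of indices these read $\nu(y_{i+k}-y_i,\,y_{i+k+1}-y_{i+1})=0$, which is (\ref{e3}).
\end{proof}

\noindent\emph{Proof of Theorem \ref{wahl} for $g=10$.}
Take $(n,k)=(9,2)$ and $\nu\in\ker W_C$. By (\ref{e1}), $[i,i+2]=[i,i+4]=0$. By (\ref{e2}), $[i]=[i,i+1]=-[i-1,i]$, and these numbers vanish because $9$ is odd. By (\ref{e3}), $[i,i+3]=0$. Hence $\nu=0$.

Both $\wedge^2\mathbb E$ and $\mathbb F$ have rank $45$. So $\det W$ is a nonzero section of $c_1(\mathbb F)-9\lambda=4L$. On a general curve $C_1\cup C_2$ of $\Delta_i$ with $i\geq 1$, the Wahl map sends $H^0(K_{C_1})\otimes H^0(K_{C_2})$ into the one-dimensional space of torsion sections. Thus $\det W$ vanishes along $\Delta_i$. \hfill$\Box$

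\medskip
Now take $(n,k)=(11,3)$. The rotation $i\mapsto i+1$ acts on $V$ with determinant $1$ and preserves $\ker W_C$. An eigenvector in $\wedge^2V$ has the form $[i]=\zeta^ic_0$ and $[i,i+d]=\zeta^ic_d$ for $1\leq d\leq 5$, where $\zeta\in\mu_{11}$. The equations of Lemma \ref{kernel} become
$$c_3=c_5=0,\qquad c_0=c_1+c_2=-\zeta^{-1}c_1-\zeta^{-2}c_2,\qquad c_4=(1+\zeta^3)c_1+\zeta c_2.$$
Up to a scalar, they have a unique nonzero solution $\nu_\zeta$, given by
\begin{equation}\label{sol}
c_0=1-\zeta,\qquad c_1=1+\zeta^2,\qquad c_2=-\zeta-\zeta^2,\qquad c_4=1+\zeta^5.
\end{equation}
So $\ker W_C$ has dimension $11=66-55$, and $W_C$ is surjective.

\begin{proposition}\label{semistable}
The vector $\bigwedge_{\zeta\in\mu_{11}}\nu_\zeta\in\wedge^{11}(\wedge^2V)$ is semistable for $SL(V)$.
\end{proposition}

\begin{proof}
For $\xi\in\mu_{11}$, put $Y_\xi:=\sum_i\xi^iy_i$. We have
$$\nu_\zeta(Y_\xi,Y_\eta)=11\sum_{d=1}^5c_d(\eta^d-\xi^d)\ \text{ if }\xi\eta\zeta=1,\qquad\nu_\zeta(Y_\xi,z)=11c_0\ \text{ if }\xi\zeta=1,$$
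and all other such values are zero. We need two consequences of (\ref{sol}).

\smallskip
\noindent(a) \emph{If $\xi\eta\zeta=1$ and $\xi\neq\eta$, then $\nu_\zeta(Y_\xi,Y_\eta)\neq 0$.} After division by $11(\eta-\xi)$, this number is an integer polynomial in $\xi,\eta,\zeta$ whose value at $(1,1,1)$ is $2-2\cdot 2+4\cdot 2=6$. An integer polynomial vanishing at a triple of $11$-th roots of unity has value divisible by $11$ at $(1,1,1)$.

\smallskip
\noindent(b) \emph{For $\zeta\neq 1$, the linear form $\nu_\zeta(Y_{1/\zeta},\cdot)$ is nonzero on the plane $\langle Y_1,z\rangle$. A given nonzero vector of this plane is annihilated for at most two values of $\zeta$.} Indeed, the values of this form on $Y_1$ and $z$ are $11(1-\zeta)(3+\zeta^5+\zeta^{-5})$ and $11(1-\zeta)$.

\smallskip
Suppose that $\bigwedge\nu_\zeta$ is unstable. It is fixed by the rotation. By (D), after splitting the filtration equivariantly, it is driven to $0$ by a one-parameter subgroup commuting with the rotation. This subgroup is diagonal in a basis of $V^\vee$ consisting of the ten $Y_\xi$ with $\xi\neq 1$ and two vectors $u,u'\in\langle Y_1,z\rangle$. Attach to each basis vector the weight $w$ of the dual basis vector of $V$. Say $w(u)\leq w(u')$, and put
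$$\Sigma:=\sum_{\xi\neq 1}w(Y_\xi)=-w(u)-w(u').$$
On each pair of basis vectors, at most one $\nu_\zeta$ is nonzero. So if we choose for each $\zeta$ a pair on which $\nu_\zeta$ is nonzero, we get a nonzero Pl\"ucker coordinate of $\bigwedge\nu_\zeta$. The total weight of any such choice must be positive.

For $\zeta=1$, choose the lightest of the five pairs $(Y_\xi,Y_{1/\xi})$, as (a) allows. Its weight is at most $\Sigma/5$. For the ten values $\zeta\neq 1$ there are two options. By (a), we may choose the pairs $(Y_\zeta,Y_{\zeta^{-2}})$, of total weight $2\Sigma$. By (b), we may instead choose $(Y_{1/\zeta},u)$ for all but at most two $\zeta$, and $(Y_{1/\zeta},u')$ for the others. The total weight of these pairs is at most
$$\Sigma+8w(u)+2w(u')\leq\Sigma+5\bigl(w(u)+w(u')\bigr)=-4\Sigma.$$
Thus some choice has weight at most $\Sigma/5+\min(2\Sigma,-4\Sigma)\leq 0$, a contradiction.
\end{proof}

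\noindent\emph{Proof of Theorem \ref{wahl} for $g=12$.}
Consider the section $\wedge^{55}W$ of $(\wedge^{55}\wedge^2\mathbb E)^\vee\otimes\det\mathbb F$. Under the isomorphism of $SL(V)$-modules $(\wedge^{55}\wedge^2V)^\vee\cong\wedge^{11}\wedge^2V$, its value at $C$ is a nonzero multiple of $\bigwedge\nu_\zeta$. By Proposition \ref{semistable}, some invariant polynomial of degree $m>0$ is nonzero there. Such a polynomial transforms under $GL(V)$ by the character $\det^{-110m/12}$. Applying it to $\wedge^{55}W$ and using (\ref{c1}), we get a nonzero section of
$$m\Bigl(37\lambda-4\delta-\frac{110}{12}\lambda\Bigr)=4m\Bigl(\frac{167}{24}\lambda-\delta\Bigr).$$
This completes the proof. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{large}.}
For each $g\geq 12$ there is an $s<7$ such that $s\lambda-\delta$ is effective. This follows from Theorem \ref{wahl} for $g=12$, and from (A) for $g\geq 13$. Hence $L=(7-s)\lambda+(s\lambda-\delta)$ is big, and Theorem \ref{forms} applies. \hfill$\Box$

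\section{The unirationality of $\JJ_g^g$ for $g\leq 9$}

In the following table, $Y$ is a rational variety and $H$ is a line bundle on it. The general curve $C$ of genus $g$ is the transverse intersection of $e:=\dim Y-1$ members of $|H|$, and the ideal of $C$ contains exactly $e$ independent sections of $H$. This is classical for $g\leq 6$, and it is (B) for $g\geq 7$.

\begin{center}
\begin{tabular}{c|c|c|c}
$g$ & $Y$ & $H$ & $h^0(H)-e$\\ \hline
$2$ & $\PP^1\times\PP^1$ & $\OO(2,3)$ & $11$\\
$3$ & $\PP^2$ & $\OO(4)$ & $14$\\
$4$ & $\PP^1\times\PP^1$ & $\OO(3,3)$ & $15$\\
$5$ & $\PP^4$ & $\OO(2)$ & $12$\\
$6$ & quintic del Pezzo surface & $-2K_Y$ & $15$\\
$7,8,9$ & $OG(5,10)$, $G(2,6)$, $LG(3,6)$ & $\OO(1)$ & $g$
\end{tabular}
\end{center}

\noindent\emph{Proof of Theorem \ref{small}.}
Consider the tuples $(p_1,\ldots,p_g;\,s_1,\ldots,s_e)$ in which the $p_i\in Y$ impose independent conditions on $|H|$ and the $s_j\in H^0(H)$ vanish at all the $p_i$. They form a vector bundle over an open subset of $Y^g$, hence a rational variety. Since $h^0(H)-e\geq g$, a general $g$-tuple of points of $C$ imposes independent conditions. So this variety dominates $\cM_{g,g}$, and therefore $\JJ_g^g$. \hfill$\Box$

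\section{The Kodaira dimension of $\JJ_{11}^{11}$}

We start with two facts common to the genera $10$ and $11$. Let $R$ be a Lefschetz pencil in $|H|$, where $(S,H)\in\cF_g$ has Picard number one. Its members are irreducible, and its total space is the blow-up of $S$ at $2g-2$ points. Computing the holomorphic and topological Euler characteristics of this surface gives
\begin{equation}\label{pencil}
R\cdot\lambda=g+1,\qquad R\cdot\delta_0=6g+18,\qquad R\cdot\delta_i=0\ \text{ for }i\geq 1.
\end{equation}
The second fact allows us to ignore the coefficients of $\delta_i$ for $i\geq 1$.

\begin{lemma}\label{absorb}
Let $g\in\{10,11\}$ and $D\equiv a\lambda-\sum_ib_i\delta_i$. Then $mL+(a-7b_0)\lambda-D$ is effective for $m\gg 0$.
\end{lemma}

\begin{proof}
This class equals $(m-b_0)L+\sum_{i\geq 1}(b_i-b_0)\delta_i$. By Theorem \ref{wahl} for $g=10$, and by (A) for $g=11$, the class $L$ is represented by an effective $\mathbb Q$-divisor containing all $\Delta_i$ with $i\geq 1$.
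\end{proof}

Fix a family $\cS\to T$ of polarized $K3$ surfaces of genus $11$, where $T$ is a smooth variety of dimension $19$ dominating $\cF_{11}$. Let $P\to T$ be the $\PP^{11}$-bundle of hyperplane sections. By (C), the moduli map $c:P\dashrightarrow\MM_{11}$ is dominant. It is defined at every nodal section.

\begin{proposition}\label{etale}
The map $c$ is \'etale along a general Lefschetz pencil $R\subset P$. In particular, the general curve in $\Delta_0\subset\mm_{11}$ is a hyperplane section of a fibre of $\cS\to T$.
\end{proposition}

\begin{proof}
Both spaces are smooth of dimension $30$. As $R$ is a line in a fibre of $P\to T$, we have $R\cdot K_P=-12$. By (\ref{pencil}), also $R\cdot c^*K_{\MM_{11}}=13\cdot 12-2\cdot 84=-12$. The ramification divisor thus has degree zero on $R$. It does not contain the general $R$, so it is disjoint from it. The second assertion follows because $R$ meets $\Delta_0$ and \'etale maps are open.
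\end{proof}

The second assertion recovers a case of the main theorem of \cite{FKPS}.

\medskip
\noindent\emph{Proof of Theorem \ref{transition} for $g=11$.}
Let $\cS^n$ be the $n$-fold fibre power of $\cS$ over $T$. Its fibres have trivial canonical bundle, so easy addition gives
\begin{equation}\label{easy}
\kappa(\cS^n)\leq\dim T=19.
\end{equation}
Eleven general points of $S\subset\PP^{11}$ span a hyperplane. This defines a dominant map $\cS^{11}\dashrightarrow\cM_{11,11}$ between varieties of dimension $41$. Hence
$$\kappa(\JJ_{11}^{11})\leq\kappa(\mm_{11,11})\leq 19.$$

For the opposite inequality, choose $19$ algebraically independent rational functions on $\cF_{11}$. By (C), we may regard them as functions on $\MM_{11}$. Let $D\equiv a\lambda-\sum b_i\delta_i$ be the sum of their polar divisors. Its Iitaka dimension is at least $19$. The pull-backs of these functions under $c$ come from $T$, so they are regular along a general pencil $R$. Since $c$ is \'etale along $R$, the divisor $D$ is disjoint from $c(R)$. By (\ref{pencil}) this gives $12a-84b_0=0$, that is, $a=7b_0$. By Lemma \ref{absorb}, $mL-D$ is effective for $m\gg 0$. So $L$ has Iitaka dimension at least $19$, and Theorem \ref{forms} concludes the proof. \hfill$\Box$

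\medskip
The same inequalities give $\kappa(\mm_{11,11})=19$, which is also proved in \cite{FV1}.

\section{The Kodaira dimension of $\JJ_{10}^{10}$}

Theorems \ref{forms} and \ref{wahl} show that $\kappa(\JJ_{10}^{10})\geq 0$. For the upper bound we use the surfaces of genus $11$ once more.

\begin{proposition}\label{slope}
Every effective divisor $D\equiv a\lambda-\sum b_i\delta_i$ on $\MM_{10}$ satisfies $a\geq 7b_0$.
\end{proposition}

\begin{proof}
Let $(C,p_1,\ldots,p_{10})$ be a general pointed curve of genus $10$. By Proposition \ref{etale}, the curve obtained by identifying $p_1$ and $p_2$ is a hyperplane section of a fibre $S\subset\PP^{11}$ of $\cS\to T$. The hyperplane contains the tangent plane of $S$ at the node $p$. It is spanned by this plane and the eight general points $p_3,\ldots,p_{10}$. So the point $(S,p,p_3,\ldots,p_{10})\in\cS^9$ determines the nodal curve, its normalization $C$, and the divisor $p_1+\cdots+p_{10}$.

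The same construction applies at all nearby points of $\cS^9$, and defines a dominant map $\cS^9\dashrightarrow\JJ_{10}^{10}$. Both varieties have dimension $37$, so (\ref{easy}) gives $\kappa(\JJ_{10}^{10})\leq 19<27$. By Theorem \ref{forms}, $L$ is not big. If we had $a<7b_0$, then Lemma \ref{absorb} would express $mL$ as the sum of $(7b_0-a)\lambda$ and an effective class, and $L$ would be big.
\end{proof}

\noindent\emph{Proof of Theorem \ref{transition} for $g=10$.}
Suppose that $h^0(mL)\geq 2$ for some $m$. Then some member of $|mL|$ passes through a general point of $\cM_{10}$. It therefore has a component $D\equiv a\lambda-\sum b_i\delta_i$ which meets $\cM_{10}$ and is different from $\kk$.

The linear function $a-7b_0$ of a divisor class vanishes on $mL$. By Proposition \ref{slope}, it is nonnegative on every component. Hence it vanishes on $D$, that is, $a=7b_0$. The pencils $R$ sweep out a dense subset of the divisor $\kk$, so some $R$ is not contained in $D$. By (\ref{pencil}),
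$$0\leq R\cdot D=11a-78b_0=-a/7.$$
On the other hand, any two points of $\cM_{10}$ lie on a complete curve inside $\cM_{10}$, as one sees from the Satake compactification \cite[Theorem 2.33]{HMo}. Intersecting $D$ with such a curve through a point of $D$ and a point outside $D$ gives $a>0$. This contradiction shows that $h^0(mL)\leq 1$ for all $m$. By Theorem \ref{forms}, $\kappa(\JJ_{10}^{10})=0$. \hfill$\Box$

\begin{thebibliography}{FKPS}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, II}, Grundlehren 268, Springer, 2011.

\bibitem[AFS]{AFS} J. Alper, M. Fedorchuk and D. Smyth, \emph{Finite Hilbert stability of (bi)canonical curves}, Invent. Math. 191 (2013), 671--718.

\bibitem[BFV]{BFV} G. Bini, C. Fontanari and F. Viviani, \emph{On the birational geometry of the universal Picard variety}, arXiv:1006.0722.

\bibitem[BM]{BM} I. Barros and S. Mullane, \emph{Two moduli spaces of Calabi--Yau type}, arXiv:1905.01279.

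\bibitem[CH]{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem[CHM]{CHM} C. Ciliberto, J. Harris and R. Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. 57 (1988), 829--858.

\bibitem[CKV]{CKV} S. Casalaina-Martin, J. Kass and F. Viviani, \emph{The singularities and birational geometry of the universal compactified Jacobian}, arXiv:1408.3494.

\bibitem[CU]{CU} F. Cukierman and D. Ulmer, \emph{Curves of genus ten on $K3$ surfaces}, Compositio Math. 89 (1993), 81--90.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. 90 (1987), 359--387.

\bibitem[F]{F} G. Farkas, \emph{The covering genus of the moduli space of curves}, arXiv:2612.11623.

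\bibitem[FKPS]{FKPS} F. Flamini, A. L. Knutsen, G. Pacienza and E. Sernesi, \emph{Nodal curves with general moduli on $K3$ surfaces}, arXiv:0707.0157.

\bibitem[FP]{FP} G. Farkas and M. Popa, \emph{Effective divisors on $\mm_g$, curves on $K3$ surfaces, and the slope conjecture}, J. Algebraic Geom. 14 (2005), 241--267.

\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013), 587--611.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. 180 (2014), 927--970.

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[HMo]{HMo} J. Harris and I. Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics 187, Springer, 1998.

\bibitem[K]{K} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

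\bibitem[M1]{M1} S. Mukai, \emph{Curves, $K3$ surfaces and Fano $3$-folds of genus $\leq 10$}, in: Algebraic geometry and commutative algebra, Vol. I, Kinokuniya, 1988, 357--377.

\bibitem[M2]{M2} S. Mukai, \emph{Curves and $K3$ surfaces of genus eleven}, in: Moduli of vector bundles, Dekker, 1996, 189--197.

\bibitem[M3]{M3} S. Mukai, \emph{Curves and symmetric spaces}, Proc. Japan Acad. Ser. A 68 (1992), 7--10.

\bibitem[Ma]{Ma} S. Ma, \emph{Universal abelian variety and Siegel modular forms}, arXiv:1810.04834.

\bibitem[MS]{MS} I. Morrison and D. Swinarski, \emph{Gr\"obner techniques for low degree Hilbert stability}, arXiv:0910.2047.

\end{thebibliography}
\end{document}
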